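# Harmonic functions of random walks in cones: a Liouville theorem, pointwise asymptotics, and the positivity conjecture of Hoang, Raschel and Tarrago

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoang, Raschel and Tarrago constructed signed harmonic functions $h_n$ for symmetric quadrant walks whose positive jumps have size at most one, and compared them with Brownian harmonic functions through Laplace transforms. We treat general centred lattice walks in convex or $C^2$ cones of any dimension. We determine the dimension of the space of harmonic functions of given polynomial growth, and the pointwise asymptotics of its elements, under moment conditions of optimal order. In convex cones we prove uniqueness of the positive harmonic function under the moment conditions used to construct it. We also prove the conjecture that $h_1$ is the unique positive harmonic function, even without a second moment.

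## 1. Introduction

### 1.1 Setting

Let $X$ be a centred random vector whose support generates a lattice $\Lambda\subset\mathbb R^d$, $d\ge2$, as a group. Let $S_n$ be the walk with step $X$, and put $Pf(x)=\mathbb Ef(x+X)$. Let $\Gamma=\{r\omega:r>0,\ \omega\in\Omega\}$, where $\Omega$ is a non-dense domain of the unit sphere. We assume that $\Gamma$ is convex or that $\Omega$ is a $C^2$ domain. Put $\delta(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Gamma)$.

A function $h:\Lambda\to\mathbb R$ is *harmonic* if it vanishes off $\Gamma$ and satisfies $P|h|<\infty$ and $Ph=h$ on $\Gamma\cap\Lambda$.

Unless stated otherwise, $X$ has finite variance and coordinates are chosen so that its covariance is the identity. Let $m_k$ be orthonormal Dirichlet eigenfunctions of $\Omega$, with eigenvalues $p_k(p_k+d-2)$, where $0<p_1<p_2\le\cdots$. The Brownian harmonic functions are
$$u_k(x)=|x|^{p_k}m_k(x/|x|),$$
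extended by zero off $\Gamma$. Let $\mathcal E_p=\operatorname{span}\{u_k:p_k=p\}$, with the norm of $L^2(\Omega)$.

### 1.2 Previous results

**Signed functions.** Hoang, Raschel and Tarrago [1] consider the quadrant, with $X_1,X_2\le1$, finite variance, and a law invariant under exchange of the coordinates. They build harmonic functions $h_n$ from a conformal map and show that every harmonic function is a formal series in them. They state that the rescaled Laplace transform of $h_n$ converges to that of $u_n$, and remark without proof that polynomial growth bounds give finite-dimensional spaces. Their Conjecture 1 says that $h_1$ is, up to a factor, the unique positive harmonic function. For small steps, a conformal formula for the positive function is due to Raschel [3].

Hoang [2] removed the symmetry under additional hypotheses on the kernel curve. He keeps the condition $X_i\le1$ and convergence in the Laplace sense. Harmonic polynomials in special cones are studied in [11, 12].

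**The positive function.** Denisov and Wachtel [4, 5] construct a positive harmonic function asymptotic to $u_1$ when $\mathbb E|X|^{\max(p_1,2+\varepsilon)}<\infty$. For sufficiently smooth cones they replace the moment of order $2+\varepsilon$ by
$$\mathbb E|X|^2\log(1+|X|)<\infty, \tag{Log}$$
and show by examples that this condition cannot simply be dropped [6]. Uniqueness is known in the following cases:

- bounded elliptic steps [7, 8];
- convex cones, with moments of order above $p_1+d-2$ or pointwise bounds on the step law [9];
- convex cones, when the exit time has infinite mean [10].

### 1.3 Results in general cones

For $\alpha>2$ consider the condition
$$\mathbb E\,\frac{|X|^\alpha}{(1+\operatorname{dist}(X,\Gamma))^{\alpha-2}}<\infty. \tag{$M_\alpha$}$$
For $\alpha\le2$ we regard $(M_\alpha)$ as always true. Condition $(M_\alpha)$ follows from $\mathbb E|X|^\alpha<\infty$, and it implies $(M_\beta)$ for $\beta<\alpha$. For an orthant of $\mathbb Z^d$ and steps whose coordinates are bounded above, $|X|\le C(1+\operatorname{dist}(X,\Gamma))$. In that case finite variance gives $(M_\alpha)$ for every $\alpha$.

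Call $\alpha>0$ *admissible* if $(M_\alpha)$ holds and, in case $\alpha$ is one of the $p_k$, (Log) holds too. Let $\mathcal H_\alpha$ be the space of harmonic functions that are $O(|x|^\alpha)$.

**Theorem 1.** *Let $\alpha$ be admissible.*

*(a) $\dim\mathcal H_\alpha=\#\{k:p_k\le\alpha\}$.*

*(b) For each nonzero $h\in\mathcal H_\alpha$ there are $p\in\{p_k\}$ with $p\le\alpha$, a positive slowly varying function $L$, and unit vectors $U_r\in\mathcal E_p$ such that*
$$h(x)=L(|x|)\bigl(U_{|x|}(x)+o(|x|^p)\bigr),\qquad |x|\to\infty .$$
*If $\dim\mathcal E_p=1$, which always holds for $d=2$, then $U_r$ can be taken independent of $r$.*

*(c) Under (Log), $h=u+o(|x|^p)$ for some nonzero $u\in\mathcal E_p$. Every nonzero $u\in\mathcal E_p$ with $p\le\alpha$ arises in this way.*

In particular, (Log) and $\mathbb E|X|^{p_k}<\infty$ give a harmonic function $u_k+o(|x|^{p_k})$. The order $p_k$ cannot be lowered. Integrability of such a function already requires $\mathbb E[|X|^{p_k};X\in\Gamma']<\infty$ for every closed cone $\Gamma'$ on which $u_k$ vanishes only at $0$.

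For uniqueness we use an accessibility condition.

**(Acc)** For every $D$ there are an integer $\ell$ and a finite set $J\subset\operatorname{supp}X$ with the following property. All but finitely many $x\in\Gamma\cap\Lambda$ can be reached from some $y$ with $\delta(y)\ge D$ by a path in $\Gamma$ of at most $\ell$ steps from $J$.

This is automatic for convex cones in the plane: near a side and far from the vertex, repeat a step that points towards that side. In an orthant it holds whenever the killed walk is irreducible: translate a path ending at $(1,\dots,1)$.

**Theorem 2.** *Let $\Gamma$ be convex, assume (Acc), and suppose some $\alpha\ge p_1$ is admissible. Then there is a nonzero nonnegative harmonic function $V$, and every nonnegative harmonic function is a multiple of $V$.*

So it suffices to have finite variance if $p_1<2$, (Log) if $p_1=2$, and $\mathbb E|X|^{p_1}<\infty$ if $p_1>2$.

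### 1.4 Results in the quadrant

Here we use the original coordinates and assume:

**(Q)** $\Lambda=\mathbb Z^2$, $\Gamma=(0,\infty)^2$, and $X_1,X_2\le1$.

Put $\mu_{k,l}=\mathbb P(X=(k,l))$ and
$$K(x,y)=xy-\mathbb E\,x^{1-X_1}y^{1-X_2},\qquad H_h(x,y)=\sum_{i,j\ge1}h(i,j)x^{i-1}y^{j-1}.$$
For $i,j\ge0$, the coefficient of $x^iy^j$ in $-KH_h$ is $(Ph-h)(i,j)$. Hence $h$ is harmonic exactly when $-KH_h$ is a series in $x$ plus a series in $y$. For a nonnegative harmonic $V$ we get
$$-KH_V=A(x)+B(y),\qquad A(0)=B(0)=c_0:=\tfrac12\mu_{1,1}V(1,1),$$
where $A$ and $B$ have nonnegative coefficients. Let $P_n(t)=(t^2-c_0^2)^{\lfloor n/2\rfloor}t^{\,n\bmod2}$, and define $h_n$ by
$$H_{h_n}(x,y)=\frac{P_n(A(x))-P_n(-B(y))}{-K(x,y)}. \tag{1}$$

If the variance is finite, put $\theta=\arccos(-\operatorname{corr}(X_1,X_2))$ and $p=\pi/\theta>1$. Normalising the covariance turns $\Gamma$ into a wedge of angle $\theta$, so $p_n=np$. We regard $u_n$ as a function on the quadrant, with sign chosen to be positive next to the horizontal axis.

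**Theorem 3.** *Assume (Q) and finite variance, and let $V$ be as in Theorem 2. No symmetry is assumed.*

*(a) The function (1) is analytic in the whole unit bidisc, each $h_n$ is harmonic, and $h_1=V>0$ on $\Gamma\cap\mathbb Z^2$.*

*(b) There are constants $c_n>0$ and a single slowly varying $L$ such that*
$$h_n(z)=c_nL(|z|)^n\bigl(u_n(z)+o(|z|^{np})\bigr).$$
*Under (Log) one can take $L=1$.*

*(c) The $h_n$ form a basis of the harmonic functions of polynomial growth. Every harmonic function is uniquely a pointwise finite sum $\sum_{n\ge1}a_nh_n$.*

Call $X$ *symmetric* if $\mu_{k,l}=\mu_{l,k}$. In that case [1] uses a conformal map $\psi$, whose definition is recalled in Section 6.

**Theorem 4.** *Assume (Q) and symmetry. The variance may be infinite. Then there is a positive harmonic function $V$, unique up to a factor, and for some $c>0$,*
$$H_V(x,y)=c\,\frac{\psi(x)+\psi(y)}{-K(x,y)}.$$
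*Thus Conjecture 1 of [1] holds. Moreover $A=B=c\psi$, the functions (1) are constant multiples of those of [1], and Theorem 3(a) and (c) hold.*

**Theorem 5.** *Assume (Q), symmetry and finite variance, and let $X_1-X_2$ be bounded. If (Log) fails, then $L(r)\to\infty$ in Theorem 3.*

For an example, take the four unit steps with equal weights, the step $(0,0)$, steps $(-k,-k)$ with weights proportional to $k^{-3}\log^{-2}k$ for $k\ge2$, and the step $(1,1)$ to cancel the drift. So the pure power normalisation in [1, Theorem 1(3)] can fail under a second moment alone. Theorem 3(b) corrects that statement and makes it pointwise.

**What is new.** To our knowledge, Theorem 1 is the first classification of signed harmonic functions for general steps and cones. Its existence statement for $k=1$ overlaps with [4–6], which also treat non-lattice walks. Theorem 2 removes the extra moments that [9] needs for uniqueness, although it does not give the Green function asymptotics proved there. Theorems 3–5 strengthen the main theorems of [1, 2] and settle the conjecture of [1].

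**Methods.** Sections 2 and 3 adapt the compactness method of Avellaneda and Lin [13], the weighted blow-up norms used for nonlocal equations [15], and Ding's construction by Dirichlet problems [14]. The Taylor estimate in Lemma 7 is of the type used in [6].

## 2. Estimates at a large scale

Write $\mathbb B_r$ for the open ball of radius $r$ about $0$. We use four standard facts about our cones.

- **(G1)** A ball of radius $r$ centred on $\partial\Gamma$ contains a ball of radius $cr$ disjoint from $\overline\Gamma$.
- **(G2)** For $t,R\ge1$, at most $CtR^{d-1}$ lattice points of $\Gamma\cap\mathbb B_R$ have $\delta\le t$.
- **(G3)** $|m_k(\omega)|\le C_k\delta(\omega)$. This follows from the exterior ball condition.
- **(G4)** Let $u$ be bounded and classically harmonic in $\Gamma\cap\mathbb B_\rho$, and vanish continuously on $\partial\Gamma\cap\mathbb B_\rho$. Then $\int_\Omega u(r\omega)m_k(\omega)\,d\omega=\beta_k(u)r^{p_k}$ for $r<\rho$, with constants $\beta_k(u)$.

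In Sections 2 and 3, fix an admissible $\alpha$ and put $N=\#\{k:p_k\le\alpha\}$. Making the walk lazy and rescaling $\Lambda$, we may assume $\mathbb P(X=0)>0$. All lattice functions vanish off $\Gamma$, and "harmonic in $\mathbb B_\rho$" means $Ph=h$ on $\Lambda\cap\Gamma\cap\mathbb B_\rho$. Put
$$\|h\|_R=\sup_x\frac{|h(x)|}{(1+|x|/R)^\alpha}.$$
Then $\|h\|_{aR}\le a^\alpha\|h\|_R$ for $a\ge1$. By $(M_\alpha)$, $P|h|$ is finite whenever this norm is finite. Define
$$\varepsilon(R)=\mathbb E\bigl[|X|^2\min(1,|X|/R)\bigr],\qquad t(R)=R^{2-\alpha}\,\mathbb E\bigl[|X|^\alpha;\ |X|>R\ge\operatorname{dist}(X,\Gamma)\bigr].$$
Both tend to $0$. Under (Log), $\sum_i\varepsilon(2^i)$ and $\sum_it(3\cdot2^i)$ are finite. For the claims about $t$, use $t\le\varepsilon$ if $\alpha\le2$. If $\alpha>2$, use $(M_\alpha)$, summing the geometric series inside the expectation.

**Lemma 6.** *There are $\gamma\in(0,1)$ and $C$ with the following property. Let $R\ge1$, let $h$ be harmonic in $\mathbb B_{3R}$ with $\|h\|_R\le1$, and put $g=h\mathbf 1_{\mathbb B_{6R}}$. Then:*

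*(a) $|Pg-g|\le CR^{-2}t(3R)$ on $\Gamma\cap\mathbb B_{3R}$.*

*(b) $|h(x)|\le C((1+\delta(x))/R)^\gamma$ for $|x|\le R$.*

*(c) For each $\eta>0$ there is $\eta'>0$, independent of $h$ and $R$, such that $|h(x)-h(y)|\le\eta$ whenever $|x|,|y|\le R$, $|x-y|\le\eta'R$ and $R\ge1/\eta'$.*

*Proof.* (a) Suppose $|x|<3R$ and $x+X\in\Gamma\setminus\mathbb B_{6R}$. Then $|X|>3R\ge\operatorname{dist}(X,\Gamma)$ and $|h(x+X)|\le C(|X|/R)^\alpha$. Take expectations.

Let $\tau$ be the exit time from $\Gamma$, and let $y\in\Gamma$ with $|y|\le2R$. By Kolmogorov's inequality, the walk from $y$ leaves $\mathbb B_{3R}$ by time $n$ with probability at most $Cn/R^2$. Stop it at time $n$ or on leaving $\Gamma\cap\mathbb B_{3R}$, and use (a) and $|g|\le C$. This gives
$$\bigl|g(y)-\mathbb E_y[g(S_n);\tau>n]\bigr|\le Cn/R^2. \tag{2}$$

(b) We may assume $x\in\Gamma$ and $\delta(x)\le R/2$. Let $z\in\partial\Gamma$ be nearest to $x$. For a large constant $r_0$, put $r(y)=r_0+|y-z|$ and $Q=\max_y|g(y)|/r(y)^\gamma$.

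Take $y\in\Gamma$ with $r=r(y)\le R/2$, and let $n=\lceil r^2\rceil$. By (G1) and the central limit theorem, $\mathbb P_y(S_n\notin\Gamma)\ge c$. Also $\mathbb E_yr(S_n)^2\le Cr^2$. For small $\gamma$, Hölder's inequality gives
$$\mathbb E_y[r(S_n)^\gamma;S_n\in\Gamma]\le(Cr^2)^{\gamma/2}(1-c)^{1-\gamma/2}\le(1-c/2)r^\gamma .$$
By (2), $|g(y)|/r^\gamma\le(1-c/2)Q+CR^{-\gamma}$. The same bound is trivial if $r(y)>R/2$. Hence $Q\le CR^{-\gamma}$, which gives (b).

(c) By (b) we may assume $\delta(x),\delta(y)\ge aR$ with $a=a(\eta)>0$. Take $n=\lceil\kappa R^2\rceil$. By the local limit theorem [16, P7.9] and Scheffé's argument, the laws of $S_n$ under $\mathbb P_x$ and $\mathbb P_y$ are at total variation distance at most $C|x-y|/\sqrt n+o(1)$. So (2) gives, as $R\to\infty$,
$$|h(x)-h(y)|\le C\kappa(1+a^{-2})+C\eta'/\sqrt\kappa+o(1).$$
Choose $\kappa$ small, and then $\eta'$. ∎

Put
$$e(R)=t(3R)+\sum_{1\le2^j\le7R}(2^j/R)^\gamma\varepsilon(2^j).$$
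Then $e(R)\to0$, and $\sum_ie(2^i)<\infty$ under (Log).

**Lemma 7.** *Let $\varphi$ be continuous on $\mathbb R^d$, zero off $\Gamma\cap\mathbb B_1$, and smooth in $\Gamma$. Suppose that in $\Gamma$ the function $\Delta\varphi$ is bounded and $|\nabla^j\varphi|\le C\delta^{1-j}$ for $j=1,2,3$. If $h$ is harmonic in $\mathbb B_{20R}$, then*
$$\Bigl|R^{-d}\sum_{x\in\Gamma\cap\Lambda}h(x)(\Delta\varphi)(x/R)\Bigr|\le C_\varphi\, e(R)\|h\|_R .$$

*Proof.* Assume $\|h\|_R=1$. Let $g$ be as in Lemma 6, and put $\varphi_R=\varphi(\cdot/R)$ and $P^*f(x)=\mathbb Ef(x-X)$. By Lemma 6(a),
$$\sum g\,(P^*\varphi_R-\varphi_R)=\sum\varphi_R\,(Pg-g)=O(R^{d-2}t(3R)).$$

The function $\varphi_R$ is $C/R$-Lipschitz on $\mathbb R^d$. Let $x\in\Gamma$ with $\delta=\delta(x)\ge1$. The second-order Taylor remainder of $\varphi_R(x-X)$ is at most $CR^{-1}|X|^3/\delta^2$ if $|X|\le\delta/2$, and at most $CR^{-1}|X|^2/\delta$ otherwise. Hence, if $2^j\le1+\delta(x)<2^{j+1}$,
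$$\bigl|P^*\varphi_R-\varphi_R-\tfrac12\Delta\varphi_R\bigr|(x)\le CR^{-1}2^{-j}\varepsilon(2^j).$$
This also holds when $\delta<1$, by the Lipschitz bound and the boundedness of $\Delta\varphi$.

By (G2), the support of $g$ contains $O(2^jR^{d-1})$ such points. At each of them $|g|\le C(2^j/R)^\gamma$, by Lemma 6(b) at scale $6R$. Summing over $j$ gives $\sum g\,\Delta\varphi_R=O(R^{d-2}e(R))$, as required. ∎

We now define discrete versions of the coefficients $\beta_k$. Let $\chi$ be smooth and radial, equal to $0$ on $\mathbb B_{1/4}$ and to $1$ off $\mathbb B_{1/2}$. The function $v_k=|x|^{2-d-2p_k}u_k$ is classically harmonic in $\Gamma$. Put $f_k=\Delta(\chi v_k)$ in $\Gamma$. This is $m_k$ times a smooth radial function supported in $[1/4,1/2]$. Integration by parts in the radius gives $\int uf_k=(2-d-2p_k)\beta_k(u)$ for $u$ as in (G4) with $\rho=1$. Define
$$b_k(h,R)=\frac{\operatorname{covol}\Lambda}{2-d-2p_k}\,R^{-d}\sum_{x\in\Gamma\cap\Lambda}h(x)f_k(x/R),\qquad b=(b_1,\dots,b_N).$$

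By (G3) and interior derivative estimates, Lemma 7 applies to $\varphi=(\chi(2\,\cdot)-\chi)v_k$. Its Laplacian is $2^{d+p_k}f_k(2\,\cdot)-f_k$. Using the lemma at scale $2R$, we get, for $h$ harmonic in $\mathbb B_{40R}$,
$$|b_k(h,2R)-2^{p_k}b_k(h,R)|\le Ce(2R)\|h\|_R. \tag{3}$$

**Lemma 8.** *Let $R_n\to\infty$ and $\rho_n/R_n\to\infty$. Let $h_n$ be harmonic in $\mathbb B_{\rho_n}$ with $\|h_n\|_{R_n}\le1$. Then, along a subsequence, there is $u=\sum_{k\le N}\beta_ku_k$ such that $b_k(h_n,R_n)\to\beta_k$ and*
$$\max_{|x|\le aR_n}|h_n(x)-u(x/R_n)|\to0\quad\text{for every }a.$$

*Proof.* Apply Lemma 6 at the scales $aR_n$. The Arzelà–Ascoli argument gives a continuous locally uniform limit $u$ that vanishes off $\Gamma$. By Lemma 7, $\int u\,\Delta\varphi=0$ for all $\varphi\in C_c^\infty(\Gamma)$. So $u$ is classically harmonic, by Weyl's lemma. Since $|u|\le(1+|x|)^\alpha$, (G4) gives $\beta_k(u)=0$ for $k>N$. The $b_k$ converge as Riemann sums. ∎

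## 3. Proof of Theorem 1

In this section, all finite scales are powers of $2$.

Let $\varphi$ be bounded, continuous, and zero off $\Gamma$. Put
$$h^\varphi_\rho(x)=\mathbb E_x\varphi(S_\sigma/\rho),$$
where $\sigma\ge0$ is the exit time from $\Gamma\cap\mathbb B_\rho$. This function is harmonic in $\mathbb B_\rho$. Let $u^\varphi$ solve the classical Dirichlet problem in $\Gamma\cap\mathbb B_1$ with data $\varphi$.

By (G1) and Blumenthal's zero-one law, Brownian motion leaves $\Gamma\cap\mathbb B_1$ and its closure at the same time. Donsker's theorem therefore gives
$$h^\varphi_\rho(x_\rho)\to u^\varphi(x)\quad\text{if }\rho\to\infty\text{ and }x_\rho/\rho\to x\in\Gamma\cap\mathbb B_1. \tag{4}$$

Fix a finite-dimensional space $\Phi$ of such functions on which $\varphi\mapsto(\beta_k(u^\varphi))_{k\le N}$ is injective. Put $\mathcal V_\rho=\{h_\rho^\varphi:\varphi\in\Phi\}$ and $\mathcal V_\infty=\mathcal H_\alpha$.

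**Proposition 9.** *There are $R_0$ and $C$ such that*
$$\|h\|_R\le C|b(h,R)|\qquad\text{whenever }R\ge R_0,\quad R_0R\le\rho\le\infty,\quad h\in\mathcal V_\rho .$$

*Proof.* Otherwise there are $r_n\to\infty$, $\rho_n/r_n\to\infty$ and $h_n\in\mathcal V_{\rho_n}$ with $\|h_n\|_{r_n}=1$ and $b(h_n,r_n)\to0$.

If $p_k=\alpha$ for some $k$, then (Log) holds. Summing (3), with $\|h_n\|_R\le(R/r_n)^\alpha$, gives
$$\sup_{r_n\le R\le\rho_n/64}(r_n/R)^\alpha|b_k(h_n,R)|\to0\qquad\text{whenever }p_k=\alpha. \tag{5}$$

Choose $x_n$ with $|h_n(x_n)|\ge\frac12(1+|x_n|/r_n)^\alpha$. Along a subsequence, one of three cases occurs.

*Case 1: $|x_n|/r_n$ is bounded.* By Lemma 8, $h_n$ tends to $0$ locally uniformly at scale $r_n$. This contradicts the choice of $x_n$.

*Case 2: $|x_n|/r_n\to\infty$ and $|x_n|/\rho_n\to0$.* Choose $R_n\in[|x_n|,2|x_n|)$ and put $\tilde h_n=(r_n/R_n)^\alpha h_n$. Then
$$|\tilde h_n(x)|\le\bigl((r_n+|x|)/R_n\bigr)^\alpha,\qquad|\tilde h_n(x_n)|\ge2^{-1-\alpha}.$$
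Lemma 8 gives a nonzero limit $u=\sum_{k\le N}\beta_ku_k$ with $|u|\le|x|^\alpha$. This bound near $0$ forces $\beta_k=0$ when $p_k<\alpha$. By (5), also $\beta_k=0$ when $p_k=\alpha$. So $u=0$, a contradiction.

*Case 3: $|x_n|\ge c\rho_n$.* Then $\rho_n<\infty$ and $h_n=h_{\rho_n}^{\varphi_n}$, where
$$s_n:=\|\varphi_n\|_\infty\ge|h_n(x_n)|\ge c'(\rho_n/r_n)^\alpha .$$
We may assume $\varphi_n/s_n\to\varphi\in\Phi\setminus\{0\}$. Since $|h_n(x)|/s_n\le C((r_n+|x|)/\rho_n)^\alpha$, (4) gives $|u^\varphi|\le C|x|^\alpha$. So $\beta_k(u^\varphi)=0$ when $p_k<\alpha$. When $p_k=\alpha$, bounded convergence and (5) give
$$64^{-\alpha}\beta_k(u^\varphi)=\lim_n b_k(h_n,\rho_n/64)/s_n=0.$$
This contradicts the choice of $\Phi$. ∎

**Proof of Theorem 1(a).** By Proposition 9, $b(\cdot,R_0)$ is injective on $\mathcal H_\alpha$. So $\dim\mathcal H_\alpha\le N$.

For the converse, take $\Phi=\operatorname{span}\{\zeta u_k:k\le N\}$, where $\zeta$ is continuous, compactly supported, and equal to $1$ on $\mathbb B_1$. Then $u^{\zeta u_k}=u_k$. By (4), $\dim\mathcal V_\rho=N$ for large $\rho$. By Proposition 9, $b(\cdot,R_0):\mathcal V_\rho\to\mathbb R^N$ is then bijective, and the preimages of the standard basis vectors satisfy $\|\cdot\|_{R_0}\le C$.

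Take pointwise limits of these preimages along a sequence $\rho\to\infty$. By $(M_\alpha)$ and dominated convergence, the limits lie in $\mathcal H_\alpha$. They are independent, because $b(\cdot,R_0)$ is a finite sum and so passes to the limit.

**Proof of (b).** Let $h\ne0$ and $b^i=b(h,2^i)$. For large $i$, Proposition 9 and (3) give $b^i\ne0$ and
$$|b^{i+1}_k-2^{p_k}b^i_k|\le Ce(2^{i+1})|b^i|=o(|b^i|). \tag{6}$$
We use the classical Poincaré–Perron argument.

Fix $\beta$ strictly between two consecutive distinct values among $p_1,\dots,p_N$. Let $x_i$ and $y_i$ be the norms of the parts of $b^i$ with $p_k<\beta$ and $p_k>\beta$. Put $z_i=y_i/(x_i+y_i)$. By (6), for some $\lambda>1$,
$$z_{i+1}\ge G(z_i)-o(1),\qquad G(z)=\frac{\lambda z}{\lambda z+1-z}.$$
The function $G$ is increasing, and $G(z)-z$ has a positive lower bound on each interval $[\eta,1-\eta]$. So if $z_i\ge\eta$ for some sufficiently large $i$, the sequence rises to $1-\eta$ and never falls below that level again. Hence $z_i\to0$ or $z_i\to1$.

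Applying this to every gap, we find $p$ such that $b_k^i=o(|b^i|)$ whenever $p_k\ne p$. Put $a_i=2^{-ip}\sum_{p_k=p}b_k^iu_k\in\mathcal E_p$. By (6), for large $i$,
$$\|a_{i+1}-a_i\|\le Ce(2^{i+1})\|a_i\|. \tag{7}$$
Lemma 8 shows that $h(x)-\sum_{k\le N}b_k(h,R)u_k(x/R)=o(\|h\|_R)$ uniformly on $|x|\le2R$. With Proposition 9, this yields
$$h(x)=a_i(x)+o(\|a_i\|\,|x|^p)\qquad(2^i\le|x|<2^{i+1}).$$
For $r\in[2^i,2^{i+1})$ take $L(r)=\|a_i\|$ and $U_r=a_i/\|a_i\|$. By (7), $L$ is slowly varying. If $\dim\mathcal E_p=1$, (7) also shows that the sign of $a_i$ is eventually constant.

**Proof of (c).** Under (Log), the factors $e(2^{i+1})$ in (7) are summable. So $a_i$ converges to a nonzero $u\in\mathcal E_p$, and $h=u+o(|x|^p)$.

Every exponent $p\le\alpha$ is now admissible. Taking the term of order $|x|^p$ defines a linear map $\mathcal H_p\to\mathcal E_p$. Its kernel is $\mathcal H_{p'}$ for $p'$ slightly smaller than $p$. By (a), the map is onto. ∎

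## 4. Proof of Theorem 2

The following monotonicity was discovered by Ignatiouk-Robert [10] for irreducible killed walks. We give a direct proof under (Acc). It uses only the first moment of $X$.

**Lemma 10.** *Let $\Gamma$ be convex and assume (Acc). There is $D_1$ such that every nonzero harmonic $h\ge0$ is positive on $\{\delta\ge D_1\}$ and satisfies*
$$h(x+v)\ge h(x)\qquad\text{for all }x,v\in\Lambda\text{ with }\delta(v)\ge D_1 .$$

*Proof.* Since $X$ is centred, some finite $J\subset\operatorname{supp}X$ generates the group $\Lambda$ and has $0$ in the interior of its convex hull. Such a $J$ generates $\Lambda$ as a semigroup. By convexity there is $D_0$ such that any two *deep* lattice points $x,y$, meaning points with $\delta\ge D_0$, are joined in $\Gamma$ by a $J$-path of length at most $C|x-y|$. Put $D_1=D_0+\max_{j\in J}|j|$.

We use the elementary Harnack inequality. Let $w\ge0$ on $\Lambda$ with $Pw=w$ on $\Gamma$. If a path from $x$ to $y$ has $\ell$ steps from a fixed finite subset of $\operatorname{supp}X$, and lies in $\Gamma$ except possibly for its last point, then $w(y)\le C^\ell w(x)$.

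If $h$ vanished at one deep point, it would vanish at all of them. By (Acc) it would then have finite support, and the maximum principle would give $h=0$. So $h>0$ at deep points.

Fix $v$ with $\delta(v)\ge D_1$. By convexity, $\delta(x+v)\ge D_1$ for $x\in\Gamma$. By (Acc) and Harnack's inequality,
$$m:=\inf_{h(x)>0}\frac{h(x+v)}{h(x)}>0 .$$
The function $w=h(\cdot+v)-mh$ is nonnegative on $\Lambda$, and $Pw=w$ on $\Gamma$. Choose $x_n$ with $h(x_n)>0$ and $w(x_n)/h(x_n)\to0$.

Suppose $\delta(x_n)$ is bounded along a subsequence. Follow a $J$-path of bounded length from $x_n$ to its first point $z_n\notin\Gamma$. Then $z_n+v$ is deep, and
$$mh(x_n)\le h(x_n+v)\le Ch(z_n+v)=Cw(z_n)\le C'w(x_n).$$
This is impossible, so $\delta(x_n)\to\infty$.

A subsequence of $h(x_n+\cdot)/h(x_n)$ therefore converges to a positive function $g$ on $\Lambda$ with $\log g$ Lipschitz. Fatou's lemma gives $Pg\le g$. Harnack's inequality for $w$ gives $g(\cdot+v)=mg$.

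Let $\mathfrak m$ be a translation-invariant mean on $\Lambda$, and put $\lambda(y)=\mathfrak m\bigl(\log g(\cdot+y)-\log g\bigr)$. This function is additive, so $\mathbb E\lambda(X)=0$. Apply $\mathfrak m$ and Jensen's inequality to finite partial sums of $Pg/g\le1$. This gives $\mathbb Ee^{\lambda(X)}\le1$, so $\lambda=0$. Hence $\log m=\lambda(v)=0$. ∎

**Proof of Theorem 2.** Decreasing $\alpha$ if necessary, assume $p_1\le\alpha<p_2$, so that $N=1$. Since $u_1$ has constant sign, the construction in Theorem 1(a) shows that $\mathcal H_\alpha$ is spanned by a nonnegative function $V$.

Let $\varphi:\mathbb R^d\to[0,1]$ be continuous, with compact support $Z\subset\Gamma$, and not identically zero on the unit sphere. Then $u^\varphi>0$, so $\beta_1(u^\varphi)\ne0$. Proposition 9 with $\Phi=\mathbb R\varphi$, followed by (4), gives for large dyadic $\rho$
$$\max_{|x|\le R_0}h^\varphi_\rho(x)\ge c\|h_\rho^\varphi\|_{R_0}\ge c'\rho^{-\alpha}.$$

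Now let $h\ge0$ be any harmonic function. Optional stopping gives $h\ge h^\varphi_\rho\cdot\min_{\Lambda\cap\rho Z}h$. So some $y_\rho\in\Lambda\cap\rho Z$ has $h(y_\rho)\le C\rho^\alpha$. For a small constant $c>0$, large $\rho$ and $|x|\le c\rho$, we have $\delta(y_\rho-x)\ge D_1$. Lemma 10 then gives $h(x)\le C\rho^\alpha$. Thus $h\in\mathcal H_\alpha=\mathbb RV$. ∎

## 5. Proof of Theorem 3

Here $(M_\alpha)$ holds for all $\alpha$, and so does (Acc).

**(a)** One of $\mu_{1,1},\mu_{1,0},\mu_{0,1}$ is positive. Otherwise $X_1+X_2\le0$, and centring would force $X_1+X_2=0$. Repeating this step, and then if necessary a step that increases the other coordinate, leads from any point of $\Gamma$ arbitrarily deep into $\Gamma$. So $V>0$, by Lemma 10.

The numerator of (1) is $A(x)+B(y)$ times a polynomial in $A(x)$ and $B(y)$. Hence $H_{h_n}$ is $H_V$ times that polynomial. The coefficients of $H_V$, $A$ and $B$ grow at most polynomially, so $h_n$ does too. This gives analyticity in the bidisc. The form of (1) shows that $h_n$ is harmonic.

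**(b)** Put $q(s,t)=\mathbb E(sX_1+tX_2)^2$. Since $X_i\le1$, dominated convergence gives, as $s,t\to0$ with $\Re s,\Re t\ge0$,
$$-K(e^{-s},e^{-t})=\tfrac12q(s,t)+o(|s|^2+|t|^2). \tag{8}$$

Let $\hat u_m$ be the Laplace transform of $u_m$ on the quadrant. Integrate $q(\partial_1,\partial_2)u_m=0$ by parts against the exponential. Only the normal derivatives on the two axes contribute boundary terms. They are homogeneous of degree $mp-1$, with signs $+$ and $(-1)^{m-1}$. Hence
$$\tfrac12q\,\hat u_m=\xi_ms^{-mp}-(-1)^m\eta_mt^{-mp},\qquad\xi_m,\eta_m>0.$$

By Theorem 1, a nonzero harmonic $h$ of polynomial growth satisfies $h(z)=L_h(|z|)(\pm u_m(z)+o(|z|^{mp}))$ for some $m$. Riemann sums, Potter's bounds and (8) give
$$\frac{-(KH_h)(e^{-s/R},e^{-t/R})}{R^{mp}L_h(R)}\to\pm\bigl(\xi_ms^{-mp}-(-1)^m\eta_mt^{-mp}\bigr), \tag{9}$$
locally uniformly for $\Re s,\Re t>0$.

Take $h=V$, so that $m=1$ with sign $+$, and put $L=L_V$. Both $A$ and $B$ are nonnegative on $[0,1)$. Letting $t\to\infty$ after (9), we see that for $s>0$ the upper limit of $A(e^{-s/R})/(R^pL(R))$ is at most $\xi_1s^{-p}$. The analogous bound holds for $B$. Since the sum converges to the sum of these bounds, each term converges. Fixing one variable in (9) extends this to complex values, locally uniformly:
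$$\frac{A(e^{-s/R})}{R^pL(R)}\to\xi_1s^{-p},\qquad\frac{B(e^{-t/R})}{R^pL(R)}\to\eta_1t^{-p}\qquad(\Re s,\Re t>0). \tag{10}$$

By (1) and (10),
$$\frac{-(KH_{h_n})(e^{-s/R},e^{-t/R})}{R^{np}L(R)^n}\to\xi_1^ns^{-np}-(-1)^n\eta_1^nt^{-np}.$$
Compare this with (9) for $h=h_n$. The two nonzero limits must be positive multiples of each other. Hence $m=n$, the sign is $+$, and $L_{h_n}\sim(\xi_1^n/\xi_n)L^n$. Under (Log), $L$ has a finite positive limit by Theorem 1(c).

**(c)** For $np<\alpha<(n+1)p$, part (b) shows that $h_1,\dots,h_n$ are independent elements of $\mathcal H_\alpha$. This space has dimension $n$, which proves the first claim.

The series $H_{h_n}$ vanishes to order at least $\lfloor n/2\rfloor-1$ at the origin. So every sum $\sum a_nh_n$ is pointwise finite. Harmonic functions correspond to pairs $(f,g)$ of formal series with $K\mid f(x)-g(y)$, modulo adding a common constant. We follow the case distinction of [1].

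Suppose $\mu_{1,1}>0$. Then $K$ is a unit, and $c_0$, $A'(0)$, $B'(0)$ are positive. Each pair is uniquely of the form $(F_+(A),F_-(-B))$, where $F_\pm$ are formal Taylor series at $\pm c_0$. By the Chinese remainder theorem modulo the powers of $t^2-c_0^2$, exactly one series $\sum_{n\ge0}a_nP_n$ has these two expansions.

Suppose $\mu_{1,1}=0$ and, say, $\mu_{0,1}>0$. Then $P_n=t^n$, and $K$ is a unit times $x-v(y)$ with $v(0)=0$. The divisibility condition reads $g=f\circ v$. In particular $-B=A\circ v$. Since $A(0)=0$ and $A'(0)=\mu_{0,1}V(1,1)>0$, there is a unique formal series $F$ with $f=F(A)$. Then $g=F(-B)$.

In both cases the term $n=0$ is the common constant. ∎

## 6. Proof of Theorem 4

Assume (Q) and symmetry, and put $U=X_1+X_2$ and $D=X_1-X_2$.

### 6.1 The conformal map

We recall the construction of [1, §2], to make clear that it needs only a first moment. Put
$$k_\phi(r)=K(re^{i\phi},re^{-i\phi})=r^2-\mathbb E[r^{2-U}\cos\phi D].$$
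On the unit torus, $K$ vanishes only at $(1,1)$. So for $0<\phi<\pi$, Rouché's theorem shows that $k_\phi$ has exactly two zeros in the unit disc. They are real, since $k_\phi(\pm1)>0\ge k_\phi(0)$.

The larger zero $\varrho(\phi)\ge0$ is continuous in $\phi$. It tends to $1$ as $\phi\to0$, because $k_0<0$ on $(0,1)$ by Jensen's inequality. As $\phi\to\pi$, it tends to a zero of $k_\pi$ in $[0,1)$. If $\mu_{1,1}>0$, it is always positive. If $\mu_{1,1}=0$, it is positive exactly for $\phi<\pi/2$, since $k_\phi'(0)=-2\mu_{1,0}\cos\phi$.

The points $\varrho(|\phi|)e^{i\phi}$, $|\phi|\le\pi$, therefore bound a Jordan domain $\mathcal S$ in the unit disc. Its boundary meets the unit circle only at $1$, and $K(x,\bar x)=0$ on $\partial\mathcal S$.

The map $\psi$ of [1] is a conformal map of $\mathcal S$ onto $\{\Re t>0\}$ that commutes with conjugation and sends $1$ to $\infty$. It is unique up to a positive factor. By Carathéodory's theorem it extends to a homeomorphism of the closures.

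**Lemma 11.** *Let $h$ be harmonic of polynomial growth, and write $-KH_h=f(x)-g(y)$ with real series $f,g$. Suppose $|f(x)|+|g(x)|\le C(1-|x|)^{-\kappa}$ in the unit disc. Then $f=F(\psi)$ and $g=F(-\psi)$ on $\mathcal S$, for a real polynomial $F$ of degree at most $\kappa$. If $h\ge0$ and $h\ne0$, then $F$ has odd degree and positive leading coefficient.*

*Proof.* As in [1, §3], define $F(t)=f(\psi^{-1}(t))$ for $\Re t\ge0$ and $F(t)=g(\psi^{-1}(-t))$ for $\Re t\le0$. The definitions agree on the imaginary axis, because $f(x)=g(\bar x)$ on $\partial\mathcal S\setminus\{1\}$. So $F$ is entire, by Morera's theorem.

The Schwarz–Pick lemma gives $1-|\psi^{-1}(t)|\ge c\,\Re t/|1+t|^2$. Hence, for $r\ge1$,
$$\log^+|F(re^{i\phi})|\le\kappa\log r-\kappa\log|\cos\phi|+C.$$
The mean of the left side over $\phi$ is thus at most $\kappa\log r+C'$. By subharmonicity $F$ has polynomial growth, so it is a polynomial. The bound on the mean then gives $\deg F\le\kappa$.

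If $h\ge0$, we may add a common constant so that $f$ and $-g$ have nonnegative coefficients. Then $F(t)\ge0\ge F(-t)$ for large real $t$. Finally, $F$ is nonconstant if $h\ne0$. ∎

We shall show that a nonzero harmonic $h\ge0$ exists, and that every such $h$ has polynomial growth and $\deg F<3$. This proves Theorem 4, as follows.

By Lemma 11, $\deg F=1$, so $-KH_h=c(\psi(x)+\psi(y))$ with $c>0$. This gives uniqueness and the formula. Since $A(0)=B(0)$, it also gives $A=B=c\psi$. The proofs of Theorem 3(a) and of the formal series expansion use only the polynomial growth of $V$, and no second moment. Lemma 11 shows that every harmonic function of polynomial growth is a finite combination of the $h_n$.

### 6.2 Finite variance

By Theorem 2 we may take $h=V$ and $f=A$. Write $x=e^{-s}$ with $s=s_1+is_2$. We have
$$q(s,\bar s)=s_1^2\,\mathbb EU^2-s_2^2\,\mathbb ED^2,\qquad \mathbb EU^2/\mathbb ED^2=\tan^2(\theta/2).$$
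By (8), $|\arg s|\to\theta/2$ as $x\to1$ along $\partial\mathcal S$.

Fix $\eta>0$ small. The small values of $s$ with $|\arg s|>\theta/2+\eta$ give a connected set of points $x$ that avoids $\partial\mathcal S$ and contains points outside the unit disc. This set therefore avoids $\mathcal S$. So $|\arg s|\le\theta/2+o(1)$ as $x\to1$ in $\mathcal S$. By (10) with $R=1/|s|$,
$$|\arg A(x)|\le\pi/2+o(1)\qquad(x\to1,\ x\in\mathcal S).$$

A polynomial of degree $n\ge3$ with positive leading coefficient takes negative values at arbitrarily large $t$ with $\arg t$ close to $\pi/n$. Since $A=F(\psi)$, this shows $\deg F<3$.

### 6.3 Infinite variance

**Existence.** Let $g_\rho(z)>0$ be the probability that the walk from $z$ is still in $\Gamma$ when it leaves $[1,\rho]^2$. Divide $g_\rho$ by its maximum over a fixed finite set that contains one deep point and the exceptional points of (Acc). Harnack's inequality gives pointwise bounds. Each harmonicity equation involves only finitely many points of $\Gamma$. So a subsequential limit is nonzero, nonnegative and harmonic.

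**Growth.** Let $h\ge0$ be harmonic. Put $X_1^-=\max(-X_1,0)$ and
$$M(R)=\inf_{i,j>R}h(i,j),\qquad\Psi(s)=\mathbb E\bigl[e^{-sX_1^-}-1+sX_1^-\bigr],\qquad W(R)=\frac1{R\,\Psi(1/R)}.$$
The function $\Psi(s)/s$ is increasing and $\Psi(s)/s^2$ is decreasing. Hence $W(R)\le W(\lambda R)\le\lambda W(R)$ for $\lambda\ge1$. Infinite variance gives $\Psi(s)/s^2\to\infty$ as $s\to0$. We claim that for every $\epsilon>0$,
$$M(R)\le C_\epsilon R^\epsilon W(R)^2\qquad(R\ge1). \tag{11}$$

Let $Z_t$ be the walk from $0$, run in continuous time at rate one. Let $Y^i_t$ be $t\,\mathbb EX_1^-$ minus the total size of the negative jumps of $Z^i$ up to time $t$. Each $Y^i$ is a spectrally negative Lévy process with Laplace exponent $\Psi$. The difference $Z^i-Y^i$ is a martingale of variance at most $t$.

Fix $\lambda\ge2$. Let $T$ be an independent exponential time of rate $\Psi(a)$, where $a=1/(\lambda R)$, and put $I=-\inf_{t\le T}Y^1_t$. By the Wiener–Hopf factorisation [17, Chapters VI–VII], $Y_T^1+I$ is independent of $I$ and exponential of rate $a$. Moreover, for $s>a$,
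$$\mathbb Ee^{-sI}=\frac{\Psi(a)(s-a)}{a(\Psi(s)-\Psi(a))}.$$
Taking $s=1/R$ gives $\mathbb Ee^{-I/R}\ge W(R)/(2W(\lambda R))$.

The strong Markov property gives $\mathbb P(jr<I\le(j+1)r)\le\mathbb P(I\le r)$ for $j\ge1$. Hence $\mathbb Ee^{-I/R}\le C\,\mathbb P(I\le R/2)$. Consequently the events
$$G_i=\Bigl\{\inf_{t\le T}Y_t^i\ge-R/2,\ \ Y^i_T\ge\lambda R\Bigr\}$$
have probability at least $c\,W(R)/W(\lambda R)$, with an absolute constant $c>0$.

Given $T$, both events are decreasing in the Poisson process of jumps, and by symmetry they have the same conditional probability. Decreasing events of a Poisson process are positively correlated, by the Harris–FKG inequality [18, Theorem 20.4]. With Jensen's inequality we get
$$\mathbb P(G_1\cap G_2)\ge c^2\,W(R)^2/W(\lambda R)^2\ge c^2/\lambda^2 .$$

By Doob's inequality, $\mathbb P(\sup_{t\le T}|Z_t^i-Y_t^i|\ge R/4)\le16/(R^2\Psi(a))$, which tends to $0$ as $R\to\infty$. Outside these two exceptional events, $G_1\cap G_2$ forces a walk started in $(R,\infty)^2$ to stay in $\Gamma$ and end in $(\lambda R,\infty)^2$. So for $R\ge R(\lambda)$,
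$$\frac{M(\lambda R)}{W(\lambda R)^2}\le\frac2{c^2}\,\frac{M(R)}{W(R)^2}.$$
Choosing $\lambda$ with $\lambda^\epsilon\ge2/c^2$ and iterating proves (11).

**The degree of $F$.** By Lemma 10, $h(i,j)\le M(i+j+D_1)$, so $h$ has polynomial growth. Using (11) and $W(n)\le(1+ns)W(1/s)$, we get for $0<s\le1$
$$H_h(e^{-s},e^{-s})\le Cs^{-2-\epsilon}W(1/s)^2=Cs^{-\epsilon}\Psi(s)^{-2}.$$
By the Cauchy–Schwarz inequality and symmetry,
$$0\le-K(e^{-s},e^{-s})\le\mathbb Ee^{2sX_1}-1\le\Psi(2s)+Cs^2\le C\Psi(s).$$
Choose $f$ and $-g$ with nonnegative coefficients. Then for $|x|=e^{-s}$,
$$|f(x)|+|g(x)|\le f(e^{-s})-g(e^{-s})\le Cs^{-\epsilon}/\Psi(s)\le Cs^{-2-\epsilon}.$$
Lemma 11 gives $\deg F\le2$. This completes the proof of Theorem 4. ∎

## 7. Proof of Theorem 5

For $e^{-s}\in\partial\mathcal S$ with $s=s_1+is_2$ small, the equation $K(e^{-s},e^{-\bar s})=0$ reads
$$\mathbb E\bigl[e^{s_1U}(1-\cos s_2D)\bigr]=\mathbb E\bigl[e^{s_1U}-1-s_1U\bigr].$$
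Since $D$ is bounded, the left side is $\frac12s_2^2\,\mathbb ED^2+O(|s|^3)$.

For $y\ge0$ we have $e^{-y}-1+y\le y^2/2$, and for $y\ge1$ we have $e^{-y}-1+y\le y^2/e$. As $U\le2$, the right side is therefore at most
$$\tfrac12s_1^2\,\mathbb EU^2-cs_1^2\,\mathbb E[U^2;U\le-1/s_1]+O(|s|^3).$$
By Section 6.2, $s_1\ge c|s|$. It follows that
$$|\arg s|\le\theta/2-c\,\nu(|s|)+C|s|,\qquad\text{where }\nu(r)=\mathbb E[U^2;U\le-C/r]. \tag{12}$$

We now use Ahlfors' length–area argument. For small $r$, let $\phi(r)$ be the least positive angle $\phi$ with $\exp(-re^{i\phi})\in\partial\mathcal S$. Fix a small $r_0$, and for $r_1<r_0$ put
$$\Sigma=\{re^{i\phi}:r_1<r<r_0,\ |\phi|<\phi(r)\}.$$
By Theorem 4, $G(s)=\log A(e^{-s})$ is injective on $\Sigma$, with $|\Im G|<\pi/2$. At the two ends of each arc $|s|=r$, $\Im G$ takes the values $\pm\pi/2$. By the Cauchy–Schwarz inequality,
$$\pi^2\le2r\phi(r)\int_{-\phi(r)}^{\phi(r)}|G'(re^{i\phi})|^2\,r\,d\phi .$$

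By (10), $0\le\Re G\le\log(r_1^{-p}L(1/r_1))+C$ on $\Sigma$. Dividing by $2\pi r\phi(r)$ and integrating in $r$ gives
$$\int_{r_1}^{r_0}\frac{\pi}{2\phi(r)}\frac{dr}r\le\frac{\operatorname{area}G(\Sigma)}\pi\le p\log\frac1{r_1}+\log L(1/r_1)+C.$$
By (12), $\pi/(2\phi(r))\ge p+c\,\nu(r)-Cr$. Therefore
$$\log L(1/r_1)\ge c\int_{r_1}^{r_0}\nu(r)\frac{dr}r-C.$$
By Fubini's theorem, this integral diverges as $r_1\to0$ exactly when $\mathbb EU^2\log(1+|U|)=\infty$. Since $D$ is bounded, that is the failure of (Log). ∎
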